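\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Bes}{{\rm BES}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\NCap}{Cap}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{A Wiener test and a logistic law for the rate of escape of conditioned Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(t)$ be the minimal distance to the origin, after time $t$, of planar Brownian motion conditioned to avoid the unit disk. By results of Collin and Comets and of Popov, $\limsup M(t)/\sqrt{2t\ln\ln\ln t}=1$. We refine this in two directions:

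(i) for every function $f$, with no monotonicity or regularity assumed, we decide whether $M(t)\ge f(t)$ at arbitrarily large times. The criterion is Wiener's test for an explicit string of balls in $\R^3$, and no integral test can replace it. We also treat arbitrary locally bounded lower barriers;

(ii) we show that $\max_{t\le T}M(t)^2/(2+2t)-\ln\ln\ln T$ converges in law to a logistic distribution, and we find the upper and lower classes of this maximum.

The tests and the limit law extend to the planar simple random walk conditioned to avoid the origin.
\\[.3cm]\textbf{Keywords:} conditioned Brownian motion, future minimum, last passage time, Wiener test, capacity, Darling--Erd\H os theorem
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60J65, 60G17, 60J45, 60G70
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the escape to infinity of a planar Brownian motion conditioned never to enter the unit disk. This is the process from which two-dimensional Brownian random interlacements are built \cite{CP20}. Its norm $R$ is the diffusion on $[1,\infty)$ given by
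\begin{equation}\label{eq:sde}
dR(t)=\Big(\frac1{2R(t)}+\frac1{R(t)\ln R(t)}\Big)dt+dB(t),
\end{equation}
where $B$ is a linear Brownian motion. The process $R$ is transient, but only just, and its progress is measured by the \emph{future minimum}
\[
M(t)=\inf\{R(s):s\ge t\}.
\]
A property will be said to hold \emph{infinitely often} (i.o.) if it holds on an unbounded set of times, and \emph{eventually} if it holds at all large times. We write $\ln_k$ for the $k$-fold iterated logarithm.

The first bounds on the future minimum were obtained for the conditioned simple random walk by Popov, Rolla and Ungaretti \cite{PRU}. Collin and Comets \cite[Theorems 1.1 and 1.2]{CC} then proved two much sharper results for $M$. First, if $\chi$ is non-increasing and $(\ln t)\chi(\ln_2t)$ is non-decreasing, then $M(t)\le t^{\chi(\ln_2t)}$ i.o.\ exactly when $\int^\infty\chi=\infty$. Second,
\begin{equation}\label{eq:K}
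K^*=\limsup_{t\to\infty}\frac{M(t)}{\sqrt{t\ln_3t}}
\end{equation}
is a.s.\ a positive and finite constant. Collin and Popov \cite{CoP} carried both results over to the walk by a coupling. Very recently, Popov \cite{Pop} proved that $K^*=\sqrt2$, and removed the second monotonicity assumption on $\chi$.

For Bessel processes of dimension $d>2$ the analogue of \eqref{eq:K} involves $\ln_2t$, and is due to Khoshnevisan, Lewis and Li \cite{KLL}. It was refined to an integral test by Khoshnevisan, Lewis and Shi \cite{KLS}, who thereby solved a problem of Erd\H os and Taylor. Pardo \cite{Pardo} treats self-similar Markov processes.

\medskip
Here are two consequences of the results of Section \ref{sec:main}. The first settles the question behind \eqref{eq:K} for all barriers. Given any function $f:\R_+\to[0,\infty]$, put
\begin{equation}\label{eq:rho}
g(r)=\sup\{t\ge0:f(t)\le r\},\qquad
\rho_n=\int_{e^n}^{e^{n+1}}\Phi\Big(\frac{g(r)}{r^2}\Big)\frac{dr}r,
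\end{equation}
where $\Phi(s)=e^{-1/(2s)}\ln(2+s)$, $\Phi(0)=0$ and $\sup\emptyset=0$. Let ${\cal N}_f\subset\R^3$ be the union over $n\ge1$ of the closed balls with center $(n,0,0)$ and radius $\rho_n$.

\begin{theo}\label{th:A}
For every function $f:\R_+\to[0,\infty]$, the probability that $M(t)\ge f(t)$ i.o.\ is $0$ or $1$. It is equal to the probability that a Brownian motion in $\R^3$ visits ${\cal N}_f$ infinitely often.
\end{theo}

Since $f$ may be infinite outside a given set, this also determines the upper envelope of $M$ along any set of times. For regular barriers the criterion reduces to an integral test, which contains $K^*=\sqrt2$. Such a reduction is impossible in general, even for non-decreasing barriers (Proposition \ref{prop:notest}).

The second result is about the records of the normalized future minimum,
\[
Y(T)=\max_{0\le t\le T}\frac{M(t)^2}{2(1+t)}.
\]
In these terms, $K^*=\sqrt2$ says that $\limsup Y(T)/\ln_3T=1$.

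\begin{theo}\label{th:B}
For every $x\in\R$,
\[
\lim_{T\to\infty}\IP\big(Y(T)-\ln_3T\le x\big)=\frac1{1+\frac12e^{-x}}.
\]
Moreover, almost surely,
\[
\liminf_{T\to\infty}\frac{Y(T)-\ln_3T}{\ln_4T}=-1,\qquad
\limsup_{T\to\infty}\frac{Y(T)-\ln_3T}{\ln_4T}=1.
\]
\end{theo}

The limit is thus a logistic law, whereas the classical theorem of Darling and Erd\H os \cite{DE} on normalized sums has a Gumbel limit.

Our proofs rest on the last passage times of $R$. They have independent increments and satisfy an exact convolution identity, \eqref{eq:id} below. It shows that a crossing of the barrier near radius $e^n$ influences a crossing near radius $e^m$ roughly as $1/|m-n|$, which is the Newtonian kernel of $\R^3$.

Several tools are borrowed. The time reversal is that of Williams \cite{Will}, and last passage times have long been used to study future minima, see e.g.\ \cite{Pardo}. We compare hitting probabilities with capacities by the classical second moment and first entrance arguments, as in Lamperti \cite{Lam} and Benjamini, Pemantle and Peres \cite{BPP}; see \cite{FU} for a space-time Wiener test for random walks. The martingale of Section \ref{sec:records} is the one used by Hadjiev \cite{Had} and Novikov \cite{Nov} for Ornstein--Uhlenbeck processes with one-sided jumps.

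\medskip
Section \ref{sec:main} contains the full statements, and Section \ref{sec:L} the estimates on last passage times. The Wiener test is proved in Section \ref{sec:wiener}, and the other results on barriers in Section \ref{sec:other}. Section \ref{sec:records} deals with records and Section \ref{sec:walk} with the random walk.

\section{Main results}\label{sec:main}

We begin with notation. Under $\IP$ the process starts from the entrance boundary $R(0)=1$, as in \cite{CP20,CC}, and the probability space is complete. We set $\ln_1t=\ln(t\vee1)$ and $\ln_k=\ln_1\circ\ln_{k-1}$. The letters $c,C$ denote positive finite constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. An integral $\int^\infty$ is called finite if it is finite over some half-line.

For a sequence $\rho=(\rho_n)_{n\ge1}$ in $[0,\infty]$, a finite set $I$ of positive integers and a vector $\mu\ge0$ on $I$, define
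\[
k_\rho(m,n)=\frac1{|m-n|+\rho_m+\rho_n},\qquad
\En_\rho(\mu)=\sum_{m,n\in I}\mu_m\mu_nk_\rho(m,n),
\]
and, with $|\mu|=\sum_n\mu_n$,
\[
\capa_\rho(I)=\big(\inf\{\En_\rho(\mu):|\mu|=1\}\big)^{-1}.
\]
Here $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. Finally, let $I_j=[2^j,2^{j+1})\cap\Z$ for $j\ge0$.

\subsection{Results for the future minimum}\label{sec:resM}

\begin{theo}\label{th:wiener}
Let $f:\R_+\to[0,\infty]$ be any function, and define $\rho$ by \eqref{eq:rho}. Then
\begin{equation}\label{eq:conv}
\sum_j2^{-j}\capa_\rho(I_j)<\infty\implies\text{a.s., }M(t)<f(t)\text{ eventually,}
\end{equation}
and
\begin{equation}\label{eq:div}
\sum_j2^{-j}\capa_\rho(I_j)=\infty\implies\text{a.s., }M(t)\ge f(t)\text{ infinitely often.}
\end{equation}
\end{theo}

Theorem \ref{th:A} is a geometric form of this statement; it is deduced in Section \ref{sec:cap}. The next result explains why we use capacities.

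\begin{prop}\label{prop:notest}
There is no Borel function $\Psi:\R_+^2\to[0,\infty]$ such that, for all non-decreasing $f:\R_+\to\R_+$,
\[
\IP\big(M(t)\ge f(t)\text{ i.o.}\big)=1\iff\int^\infty\Psi(t,f(t))\,dt=\infty.
\]
\end{prop}

In concrete cases the series is easy to evaluate. We give one application to regular barriers and one to sparse sets of times.

\begin{cor}\label{cor:test}
Let $f:\R_+\to\R_+$ be non-decreasing. Assume either that {\rm(a)} $f(t)^2\ge2t(\ln_3t-A)$ eventually, for some constant $A$, or that {\rm(b)} $f(t)/\sqrt t$ is non-decreasing for large $t$. Then $\IP(M(t)\ge f(t)\text{ i.o.})$ is $0$ or $1$ according as
\[
\int^\infty e^{-f(t)^2/(2t)}\,\frac{dt}{t\ln t}
\]
is finite or infinite.
\end{cor}

\begin{cor}\label{cor:sparse}
For $0\le\beta\le1$ and $t_i=\exp\{i(\ln i)^\beta\}$,
\[
\limsup_{i\to\infty}\frac{M(t_i)}{\sqrt{2t_i\ln_3t_i}}=\sqrt{1-\beta}\qquad\text{a.s.}
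\]
\end{cor}

Small values of $M$ are much simpler. The following extension of the tests in \cite{CC,Pop} needs neither of the two monotonicity assumptions.

\begin{theo}\label{th:lower}
Let $f:\R_+\to\R_+$ be locally bounded, and let $f^*(t)=\sup_{s\le t}f(s)$. Then $\IP(M(t)\le f(t)\text{ i.o.})$ is $0$ or $1$ according as
\[
\int^\infty\frac{\ln(2+f^*(t))}{t(\ln t)^2}\,dt
\]
is finite or infinite.
\end{theo}

\subsection{Long time behavior of the records}\label{sec:resY}

\begin{theo}\label{th:law}
As $T\to\infty$ and $y\to\infty$, at arbitrary relative rates,
\[
\IP\big(Y(T)\le y\big)\sim\frac{2e^y}{2e^y+\ln_2T}.
\]
\end{theo}

\begin{theo}\label{th:classes}
Let $h:\R_+\to\R$ be non-decreasing and tend to infinity. The two events below have probability $0$ or $1$, and
\begin{align}
\IP\big(Y(t)\ge h(t)\text{ i.o.}\big)=1&\iff\int^\infty\frac{e^{-h(t)}}{t\ln t}\,dt=\infty,\label{eq:Yup}\\
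\IP\big(Y(t)\le h(t)\text{ i.o.}\big)=1&\iff\int^\infty\frac{e^{h(t)}}{t\ln t\,(\ln_2t)^2}\,dt=\infty.\label{eq:Ylow}
\end{align}
\end{theo}

The two tests mirror each other: in the variable $u=\ln_3t$ the integrals are $\int e^{u-h}du$ and $\int e^{h-u}du$. Theorem \ref{th:B} follows by taking $y=\ln_3T+x$, and $h=\ln_3\pm\theta\ln_4$ for large $t$.

\subsection{Results for the conditioned walk}

Let $\widehat S$ be the simple random walk on $\Z^2$ conditioned to avoid the origin, that is, its Doob transform by the potential kernel, started from any site other than $0$. Put $\sM_n=\min_{m\ge n}|\widehat S_m|$ and $\sY_n=\max_{1\le m\le n}\sM_m^2/m$.

\begin{theo}\label{th:walk}
{\rm(i)} For any sequence $(b_n)$ in $[0,\infty]$, the probability that $\sM_n\ge b_n$ i.o.\ is given by Theorem \ref{th:wiener}, with $f(n/2)=b_n$ and $f=\infty$ elsewhere.

{\rm(ii)} For any sequence $(b_n)$ in $\R_+$, the probability that $\sM_n\le b_n$ i.o.\ is given by Theorem \ref{th:lower}, with $f(n/2)=b_n$ and $f=0$ elsewhere.

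{\rm(iii)} Theorems \ref{th:B} and \ref{th:classes} hold, along integer times, with $\sY$ in place of $Y$.
\end{theo}

\section{Last passage times}\label{sec:L}

\subsection{Independent increments}

For $r\ge1$ let $L(r)=\sup\{t:R(t)\le r\}$. This is the right-continuous inverse of the continuous process $M$. We have $L(1)=0$ and we put $L(1-)=0$. Then
\begin{equation}\label{eq:inv}
M(L(r))=r,\qquad M(t)>r\iff L(r)<t,\qquad M(t)\ge r\iff L(r-)\le t.
\end{equation}
Let $K_0(z)=\int_0^\infty e^{-z\cosh v}dv$ be the modified Bessel function. The next proposition is classical. Its first part is a version at deterministic levels of the renewal property in \cite[Section 3]{CC}.

\begin{prop}\label{prop:L}
{\rm(i)} For $a\ge1$, the process $(a^{-1}R(L(a)+a^2t))_{t\ge0}$ has law $\IP$ and is independent of $(R(t))_{t\le L(a)}$. In particular, $(L(ar)-L(a))_{r\ge1}$ is independent of $(L(r))_{r\le a}$ and has the law of $(a^2L(r))_{r\ge1}$.

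{\rm(ii)} For $1\le a\le b$, the increment $L(b)-L(a)$ has the law of the hitting time of $a$ by the two-dimensional Bessel process $\Bes^2$ started at $b$, and
\begin{equation}\label{eq:laplace}
\E\,e^{-z^2(L(b)-L(a))/2}=\frac{K_0(bz)}{K_0(az)},\qquad z>0.
\end{equation}
In particular, $L$ is a.s.\ continuous at any given level.
\end{prop}

\begin{proof}
The scale function of $R$ is $-1/\ln r$. By Williams' time reversal theorem \cite[Theorem 2.5]{Will}, $(R(L(b)-t))_{0\le t\le L(b)}$ is the Doob transform of $R$ by $1/\ln r$, started at $b$ and run until it hits $1$. This transform removes the second drift term in \eqref{eq:sde}, so the reversed process is $\Bes^2$. It hits $a$ at time $L(b)-L(a)$, and \eqref{eq:laplace} is the well-known Laplace transform of this hitting time \cite{Spi}. For (i), use the strong Markov property of $\Bes^2$ at that time together with Brownian scaling, and let $b\to\infty$.
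\end{proof}

\subsection{Tail estimates for $L$}

For $t,s>0$ define
\[
p_r(t)=\frac1t\,e^{-r^2/(2t)},\qquad G(s)=\int_0^sp_1(t)\,dt,
\]
and extend both functions by $0$ to $(-\infty,0]$. We have $p_r\le r^{-2}$, and
\begin{equation}\label{eq:G}
G(s)\asymp e^{-1/(2s)}\ln(1+s),\qquad G(as)\le G(s)+\ln a\qquad(s>0,\ a\ge1).
\end{equation}
Since $\int_0^\infty e^{-z^2t/2}p_r(t)\,dt=2K_0(rz)$, formula \eqref{eq:laplace} shows that $p_r$ is the convolution of $p_1$ with the law of $L(r)$. Both functions being continuous, we get for all $t\in\R$ and $r\ge1$
\begin{equation}\label{eq:id}
\E\,p_1(t-L(r))=p_r(t),\qquad\E\,G(t-L(r))=G(t/r^2).
\end{equation}

\begin{lem}\label{lem:tails}
For $r\ge e$, $s\ge0$, $t\in\R$, $1\le a\le b$ and $u>0$,
\begin{gather}
\frac{G(s)}{G(s)+2\ln r}\le\IP\big(L(r)<sr^2\big)\le C\,\frac{G(s)+1/r}{\ln r},\label{eq:cdf}\\
\IP\big(L(r)\ge u\big)\le\frac{2\ln r}{G(u)},\label{eq:right}\\
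\IP\big(t\le L(r)\le t+1\big)\le Cr^{-2},\label{eq:conc}\\
\IP\big(L(b)-L(a)\le u\big)\le e^{-(b-a)^2/(2u)}.\label{eq:gauss}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:id}, $G(u/r^2)\le G(u)\IP(L(r)<u)$, and by \eqref{eq:G}, $G(u)\le G(u/r^2)+2\ln r$. These give \eqref{eq:right} and the lower bound in \eqref{eq:cdf}. Taking $t=sr^2+r$ in \eqref{eq:id} gives
\[
G(r)\,\IP(L(r)<sr^2)\le G(s+1/r)\le G(s)+1/r,
\]
and the upper bound follows. Since $p_1\ge c$ on $[1,2]$, the probability in \eqref{eq:conc} is at most $Cp_r(t+2)\le Cr^{-2}$. Finally, $e^zK_0(z)$ is decreasing, so by \eqref{eq:laplace} the probability in \eqref{eq:gauss} is at most $e^{z^2u/2-(b-a)z}$. Take $z=(b-a)/u$.
\end{proof}

\section{Proof of Theorem \ref{th:wiener}}\label{sec:wiener}

\subsection{Capacities}\label{sec:cap}

Call a sequence $\rho$ \emph{thin} if $\sum_j2^{-j}\capa_\rho(I_j)<\infty$, and \emph{thick} otherwise.

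\begin{lem}\label{lem:cap}
Consider sequences with values in $\R_+$.

{\rm(i)} The set function $\capa_\rho$ is monotone and subadditive, and $\capa_\rho(\{n\})=2\rho_n$. Hence $\rho$ is thin if $\sum\rho_n/n<\infty$, and thick if $\limsup\rho_n/n>0$.

{\rm(ii)} If $\rho$ is thin and $\rho'_n\le C(\rho_n+\rho_{n+1}+e^{-n/2})$ for large $n$, then $\rho'$ is thin.

{\rm(iii)} If $I$ consists of $\ell\ge2$ consecutive integers and $\rho\le A$ on $I$, then $\capa_\rho(I)\le C(1+A)\ell/\ln\ell$.

{\rm(iv)} If $I$ contains $N\ge2$ points at mutual distances at least $d$, at which $\rho\ge a>0$, then $\capa_\rho(I)\ge cN/(a^{-1}+d^{-1}\ln N)$.
\end{lem}

\begin{proof}
(i) Only subadditivity needs a proof. Let $\mu=\mu'+\mu''$ have finite energy, with $\mu',\mu''$ carried by disjoint sets $I',I''$. As the kernel is non-negative, the Cauchy--Schwarz inequality gives
\begin{align*}
|\mu|&\le\sqrt{\capa_\rho(I')\En_\rho(\mu')}+\sqrt{\capa_\rho(I'')\En_\rho(\mu'')}\\
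&\le\sqrt{\big(\capa_\rho(I')+\capa_\rho(I'')\big)\En_\rho(\mu)}.
\end{align*}

(ii) Capacity is monotone in $\rho$, and $\capa_{A\rho}\le A\capa_\rho$ for $A\ge1$. The sum of two thin sequences is thin: split $I_j$ according to which of the two is larger, and use (i). The shift $(\rho_{n+1})_n$ of a thin sequence is thin, because $I_j+1\subset I_j\cup I_{j+1}$.

(iii) We have
\[
k_\rho(m,n)\ge\frac c{1+A}\sum_{i\ge0}2^{-i}\,{\bf1}\big\{\lfloor m/2^i\rfloor=\lfloor n/2^i\rfloor\big\}.
\]
If $2^i\le\ell$, then $\lfloor n/2^i\rfloor$ takes at most $3\ell2^{-i}$ values on $I$. By Cauchy--Schwarz, the $i$-th term of the sum then contributes at least $1/(3\ell)$ to the energy of any probability vector.

(iv) Use the uniform distribution on the $N$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}, given Theorem \ref{th:wiener}]
Let $\NCap$ be the capacity in $\R^3$ for the kernel $1/|x-y|$. By Wiener's test \cite[Chapter 3]{PS}, Brownian motion visits ${\cal N}_f$ i.o.\ with probability $0$ or $1$ according as
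\[
\sum_j2^{-j}\NCap\big({\cal N}_f\cap\{2^j\le|x|\le2^{j+1}\}\big)
\]
converges or diverges. If $\rho_n>n/2$ for infinitely many $n$, this series diverges and $\rho$ is thick. Otherwise, for large $j$ the union $U_j$ of the balls with $n\in I_j$ lies in $\{2^{j-1}\le|x|\le2^{j+2}\}$. It then suffices to check that
\[
\tfrac13\capa_\rho(I_j)\le\NCap(U_j)\le\capa_\rho(I_j).
\]
The upper bound holds because $1/|x-y|\ge k_\rho(m,n)$ for $x$ in the $m$-th ball and $y$ in the $n$-th. For the lower bound, the uniform distribution on the $n$-th sphere has potential $1/\max(\rho_n,|x-(n,0,0)|)$. So the mutual energy of two such distributions is at most $1/\max(\rho_m,\rho_n,|m-n|)\le3k_\rho(m,n)$.
\end{proof}

\subsection{Description of one scale}

If $g(r)=\infty$ for some $r$, then $f(t)\le r$ i.o., so $M(t)\ge f(t)$ i.o. Also $\rho_n=\infty$ for large $n$, so the theorem holds. From now on we assume that the non-decreasing function $g$ is finite. For $n\ge0$ let
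\begin{gather*}
X_n=e^{-2n}\sup_{e^n\le r\le e^{n+1}}\big\{g(r)-L(r)+L(e^n)\big\}\ \ge0,\\
E_n=\big\{L(r)<g(r)\text{ for some }r\in[e^n,e^{n+1}]\big\}=\big\{L(e^n)<e^{2n}X_n\big\}.
\end{gather*}
Let $D$ be the countable set formed by the rationals, the points $e^n$ and the discontinuities of $g$. By approaching any $r\notin D$ from the left, we see that $r$ may be restricted to $D$ in both definitions. Since $L$ has a.s.\ no jump in $D$, the same argument shows that $X_n$ is a.s.\ unchanged if $L(r)$ is replaced by $L(r-)$. By Proposition \ref{prop:L}, $X_n$ is independent of $(L(r))_{r\le e^n}$.

\begin{lem}\label{lem:01}
The events $\{M(t)\ge f(t)\text{ i.o.}\}$ and $\limsup E_n$ coincide up to a null set, and have probability $0$ or $1$.
\end{lem}

\begin{proof}
Let $\Delta_n=e^{2n}X_n-L(e^n)$. If $L(r)<g(r)$, there is $t>L(r)$ with $f(t)\le r<M(t)$. Conversely, if $M(t)\ge f(t)$, then $r=M(t)$ satisfies $L(r-)\le t\le g(r)$. Hence, almost surely,
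\[
\limsup E_n=\{\Delta_n>0\text{ i.o.}\}\subset\{M(t)\ge f(t)\text{ i.o.}\}\subset\{\Delta_n\ge0\text{ i.o.}\}.
\]
By independence and \eqref{eq:conc}, $\IP(|\Delta_n|\le n)\le Cne^{-2n}$ for $n\ge1$, so $|\Delta_n|\to\infty$ a.s. All these events therefore agree a.s.\ with $\{\limsup\Delta_n=+\infty\}$. For any $m$, the latter is unchanged when $L(e^n)$ is replaced by $L(e^n)-L(e^m)$ in $\Delta_n$. It is thus a tail event for the independent processes $(L(r)-L(e^n))_{e^n\le r\le e^{n+1}}$, and Kolmogorov's 0--1 law applies.
\end{proof}

In view of \eqref{eq:cdf}, the natural size of the $n$-th scale is
\[
\gamma_n=\E\,G(X_n).
\]
Let $s_n=e^{-2n-2}g(e^{n+1})$. Then
\[
e^2s_n-e^{-2n}\big(L(e^{n+1})-L(e^n)\big)\le X_n\le e^2s_n,
\]
so \eqref{eq:id} and \eqref{eq:G} give
\begin{equation}\label{eq:sn}
G(s_n)\le\gamma_n\le G(s_n)+2,\qquad G(X_n)\le\gamma_n+2.
\end{equation}
The next lemma evaluates $\gamma_n$ up to constants that do not depend on the barrier. This uniformity is what removes all regularity assumptions.

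\begin{lem}\label{lem:local}
There are absolute constants such that $c\rho_n\le\gamma_n\le C(\rho_n+\rho_{n+1})$. In particular, $\gamma$ is thin if and only if $\rho$ is thin.
\end{lem}

\begin{proof}
The second claim follows from the first by Lemma \ref{lem:cap}(ii). Replacing $g$ by $r\mapsto e^{-2n}g(e^nr)$, we may take $n=0$. If $g(e)\ge1$, then $\gamma_0\asymp\ln(2+g(e))$ by \eqref{eq:sn}, while $\rho_0\le\Phi(g(e))$ and $\rho_1\ge\Phi(e^{-4}g(e))$. This proves the claim in that case. So assume $g(e)<1$.

Let $J$ be the set of integers $i\ge2$ with $g(e)\ge1/i$. If $J$ is empty, then $\gamma_0=\rho_0=0$. For $i\in J$ put
\[
r_i=\inf\{r\in[1,e]:g(r)\ge1/i\},\qquad q_i=i^{-1}e^{-ir_i^2/2}.
\]

$\bullet$ \emph{First step: $c\rho_0\le\sum_Jq_i\le C(\rho_0+\rho_1)$.} We have $q_i\asymp\int_{r_i}^{e^2}e^{-ir^2/2}dr$. If $r>r_i$ then $i\ge1/g(r)$, so for $r\in[1,e^2]$
\[
\sum_{i\in J:\,r_i<r}e^{-ir^2/2}\le Ce^{-r^2/(2g(r))}\le C\,\Phi(g(r)/r^2).
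\]
Conversely, if $r\in[1,e]$ and $g(r)>0$, then $i=\lceil1/g(r)\rceil$ belongs to $J$, and satisfies $r_i\le r$ and $\Phi(g(r)/r^2)\le Ce^{-ir^2/2}$. Integrating over $r$ gives the two bounds.

\medskip
$\bullet$ \emph{Second step: $\gamma_0\le C\sum_Jq_i$.} Consider the $\sigma$-finite measure $\Q=p_1(t)dt\otimes\IP$ and the process $\Lambda(r)=t+L(r)$. Then
\[
\gamma_0=\Q(F),\qquad F=\big\{\Lambda(r)<g(r)\text{ for some }r\in[1,e]\big\}.
\]
By \eqref{eq:id} and \eqref{eq:G}, uniformly in $r\in[1,e]$ and $v\ge1$,
\begin{equation}\label{eq:Q}
\Q\big(\Lambda(r)<1/v\big)=G\big(1/(vr^2)\big)\asymp v^{-1}e^{-vr^2/2}.
\end{equation}
If $\Lambda(r)<g(r)$ and $i=\lceil1/g(r)\rceil$, then $\Lambda(r_i)<1/(i-1)$. By \eqref{eq:Q} this event has measure at most $Cq_i$, and we sum over $i$.

\medskip
$\bullet$ \emph{Third step: $\gamma_0\ge c\sum_Jq_i$.} Let $F_i=\{\Lambda(r_i)<1/i\}$. Then $\Q(F_i)\asymp q_i$, and $F_i\subset F$ by right-continuity of $\Lambda$. We claim that for $i<l$ in $J$ and $d=l-i$,
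\begin{equation}\label{eq:pair}
\Q(F_i\cap F_l)\le Ce^{-cd}(q_i+q_l).
\end{equation}
If $lr_l^2-ir_i^2\ge d/2$, then $q_l\le e^{-d/4}q_i$ and \eqref{eq:pair} is clear. Otherwise $i(r_i^2-r_l^2)>dr_l^2-d/2\ge d/2$, so that $r_i-r_l\ge d/(4ei)$. On $F_i\cap F_l$ we have
\[
\Lambda(r_l)<\frac1{l+d}\qquad\text{or}\qquad
L(r_i)-L(r_l)\le\frac1i-\frac1{l+d}\le\frac{2d}{i^2}.
\]
The first event has measure at most $Ce^{-d/2}q_l$, by \eqref{eq:Q}. By independence of increments and \eqref{eq:gauss}, the intersection of the second with $F_l$ has measure at most $\Q(F_l)e^{-d/(64e^2)}$. This proves \eqref{eq:pair}. The Cauchy--Schwarz inequality now gives
\[
\Q(F)\ge\frac{\big(\sum_i\Q(F_i)\big)^2}{\sum_{i,l}\Q(F_i\cap F_l)}\ge c\sum_Jq_i.\qedhere
\]
\end{proof}

In the rest of this section we work with $\gamma$, and write $k=k_\gamma$. Conditioning on $X_n$ and using \eqref{eq:cdf} and \eqref{eq:sn}, we get for $n\ge1$
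\begin{equation}\label{eq:PE}
\frac{\gamma_n}{\gamma_n+2n+2}\le\IP(E_n)\le C\,\frac{\gamma_n+e^{-n}}n.
\end{equation}

\subsection{Proof of \eqref{eq:conv}}

By \eqref{eq:PE}, a.s.\ only finitely many of the $E_n$ with $\gamma_n<e^{-n}$ occur. Let $I'_j=\{n\in I_j:\gamma_n\ge e^{-n}\}$. By Lemmas \ref{lem:01} and \ref{lem:local} and the Borel--Cantelli lemma, it suffices to show that
\begin{equation}\label{eq:block}
\IP\Big(\bigcup_{n\in I'_j}E_n\Big)\le C2^{-j}\capa_\gamma(I_j).
\end{equation}
Take any finite family of pairs $(n,r)$ with $n\in I_j'$ and $r\in D\cap[e^n,e^{n+1}]$, in lexicographic order. Call a pair successful if $L(r)<g(r)$. Let $\nu_n$ be the probability that there is a successful pair and that the first one has index $n$. It is enough to bound $|\nu|$ by the right side of \eqref{eq:block}.

Fix $m\in I'_j$, and put $s=s_m\vee1$ and $t=se^{2m+2}\ge g(e^{m+1})$. By \eqref{eq:sn}, $G(s)\asymp G(2s)\asymp1+\gamma_m$. For $n<m$, the event that $(n,r)$ is the first successful pair depends only on $(L(a))_{a\le r}$, and it implies $L(r)<t$. The increment $L(e^{m+1})-L(r)$ is independent of this event, and by scaling and \eqref{eq:cdf},
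\[
\IP\big(L(e^{m+1})-L(r)<t\big)\ge\IP\big(L(e^{m+1})-L(e^n)<t\big)\ge\frac{c\,(1+\gamma_m)}{\gamma_m+m-n}.
\]
Summing over these pairs, and using \eqref{eq:cdf} again,
\[
c\,(1+\gamma_m)\sum_{n<m}\nu_nk(m,n)\le\IP\big(L(e^{m+1})<2t\big)\le C\,(1+\gamma_m)2^{-j}.
\]
Also $\nu_mk(m,m)\le\IP(E_m)/(2\gamma_m)\le C2^{-j}$ by \eqref{eq:PE}. Hence $\En_\gamma(\nu)\le C2^{-j}|\nu|$. Since $|\nu|^2\le\capa_\gamma(I_j)\En_\gamma(\nu)$, we obtain \eqref{eq:block}.\qed

\subsection{Proof of \eqref{eq:div}}

By Lemmas \ref{lem:01} and \ref{lem:local}, we must show that $\IP(\limsup E_n)>0$ when $\gamma$ is thick. If $\gamma_n>n$ for infinitely many $n$, this follows at once from \eqref{eq:PE}. So we may assume that $\gamma_n\le n$ for large $n$, and then
\begin{equation}\label{eq:PE2}
\IP(E_n)\ge\gamma_n/(5n).
\end{equation}

We first show that for $m\ge n$,
\begin{equation}\label{eq:two}
\IP(E_n\cap E_m)\le C\,\IP(E_n)\big(\gamma_mk(m,n)+e^{-(m-n)}\big).
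\end{equation}
This is trivial when $d=m-n\le1$. For $d\ge2$, the event $E_m$ is contained in $\{L(e^m)-L(e^{n+1})<e^{2m}X_m\}$, which is independent of $E_n$. By scaling and \eqref{eq:cdf} with $r=e^{d-1}$, the probability of the latter event is at most
\[
1\wedge\frac{C(\gamma_m+e^{-d})}d\le C\Big(\frac{\gamma_m}{\gamma_m+d}+e^{-d}\Big).
\]
As $g$ is non-decreasing, $s_n\le e^{2d}s_m$. So $\gamma_n\le\gamma_m+2d+2$ by \eqref{eq:sn} and \eqref{eq:G}, and $1/(\gamma_m+d)\le Ck(m,n)$. This proves \eqref{eq:two}.

For each $j$ with $\capa_\gamma(I_j)>0$, choose a probability vector of minimal energy on $\{n\in I_j:\gamma_n>0\}$, and multiply it by $\capa_\gamma(I_j)$. This defines $\mu_n$ for these indices; put $\mu_n=0$ for all others. By the first order conditions at the minimum,
\begin{equation}\label{eq:equil}
\sum_{m\in I_j}\mu_mk(m,n)=1\qquad\text{if }n\in I_j\text{ and }\mu_n>0.
\end{equation}
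In particular $\mu_n\le2\gamma_n$.

The series $\sum2^{-j}\capa_\gamma(I_j)$ diverges along the even $j$ or along the odd $j$. Fix a large $j_0$. Let $U$ be the support of $\mu$ in a finite union of blocks $I_j$, with $j\ge j_0$ of that parity, and put
\[
\xi=\sum_{n\in U}\frac{\mu_n}{\gamma_n}{\bf1}_{E_n}.
\]
By \eqref{eq:PE2}, $\E\xi\ge\sum_U\mu_n/(5n)$, so we can choose the blocks such that $\E\xi\ge1$. By \eqref{eq:two},
\[
\E\xi^2\le C\sum_{n\in U}\frac{\mu_n}{\gamma_n}\IP(E_n)\sum_{m\in U,\,m\ge n}\big(\mu_mk(m,n)+2e^{-(m-n)}\big).
\]
The terms $\mu_mk(m,n)$ with $m$ in the block of $n$ add up to at most $1$, by \eqref{eq:equil}. In later blocks $m\ge2n$, so $k(m,n)\le2/m$ and these terms add up to at most $10\,\E\xi$. Thus $\E\xi^2\le C(\E\xi)^2$, and
\[
\IP\Big(\bigcup_{n\ge2^{j_0}}E_n\Big)\ge\IP(\xi>0)\ge1/C,
\]
with $C$ independent of $j_0$. The proof of Theorem \ref{th:wiener} is complete.\qed

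\section{Remaining proofs for Section \ref{sec:resM}}\label{sec:other}

\begin{proof}[Proof of Corollary \ref{cor:test}]
(a) Let $r$ be large and $f(t)\le r$. Then $r^2/(2t)\ge\ln_3r-A$, by assumption if $t\ge r$ and trivially if $t<r$. Hence
\[
\Phi(g(r)/r^2)\asymp e^{-r^2/(2g(r))}\le C/\ln_2r,
\]
and $\rho_n\le C/j$ on $I_j$ for large $j$. It follows that $\sum_{m\in I_j}\rho_mk_\rho(m,n)\le C$ for $n\in I_j$. Using $\mu=\rho$ as a test vector, together with Lemma \ref{lem:cap}(i), we get $\capa_\rho(I_j)\asymp\sum_{I_j}\rho_n$. So $\rho$ is thin if and only if
\[
\int_e^\infty e^{-r^2/(2g(r))}\frac{dr}{r\ln r}
=\iint_{r>f(t)\vee e}\frac r{2t^2}\,e^{-r^2/(2t)}\,\frac{dr\,dt}{\ln r}
\]
is finite. The region $r>t$ has a finite contribution. In the rest we have $\sqrt t\le r\le t$ for large $t$. We may therefore restrict to large $t$ and replace $\ln r$ by $\ln t$. Integrating in $r$ gives the stated integral.

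(b) As a function of $u=\ln_2t$, the quantity $q(u)=e^{-f(t)^2/(2t)}$ is eventually non-increasing, and the integral is $\int^\infty q(u)du$. If $q(u)\le1/u$ eventually, (a) applies. Otherwise $\int_{u/2}^u\min(q(v),1/v)dv\ge1/2$ for arbitrarily large $u$. The integral then diverges both for $f$ and for $f\vee\sqrt{2t\ln_3t}$, and (a) applies to the latter.
\end{proof}

In particular,
\begin{equation}\label{eq:rough}
\text{a.s., }M(t)<f_0(t):=\sqrt t\,\ln_2t\quad\text{eventually.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Fix $\theta>0$. Let $f(t_i)=r_i=\sqrt{2\theta t_i\ln_3t_i}$, and $f=\infty$ elsewhere. For large $i$ we have $r_{i+1}\ge\sqrt e\,r_i$, and $g=t_i$ on $[r_i,r_{i+1})$. Uniformly in $b\ge\sqrt e\,r_i$,
\[
\int_{r_i}^b\Phi(t_i/r^2)\frac{dr}r=(\ln i)^{-\theta+o(1)}.
\]
If $\theta>1-\beta$, then $\sum\rho_n/n$ is bounded by the convergent series $\sum i^{-1}(\ln i)^{-\beta-\theta+o(1)}$, so $\rho$ is thin.

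Suppose $\theta<1-\beta$. For each large $i$ there is $n$ with $|n-\ln r_i|\le1$ and $\rho_n\ge(\ln i)^{\beta-1}$. Moreover $\ln(r_{i+1}/r_i)\sim\frac12(\ln i)^\beta$. Keeping every tenth $i$, we find in $I_j$ at least $c2^jj^{-\beta}$ points, at mutual distances at least $cj^\beta$, at which $\rho\ge cj^{\beta-1}$. By Lemma \ref{lem:cap}(iv), $\capa_\rho(I_j)\ge c2^j/j$, so $\rho$ is thick. Theorem \ref{th:wiener} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:notest}]
We cut notches into the barrier $f_0$ of \eqref{eq:rough}, and show that their effect depends on how they are grouped. Let $d_j=\lfloor\sqrt j\rfloor$, and let $\Gamma_j$ be the set of multiples of $d_j$ in $[2^j,\frac32\,2^j)$. For $j_0$ large and $n\in\Gamma=\bigcup_{j\ge j_0}\Gamma_j$, the intervals
\[
J_n=\{t\le e^{2n}:f_0(t)>e^n\}\subset\big(e^{2n}/(\ln2n)^2,\,e^{2n}\big]
\]
are disjoint. For $A\subset\Gamma$, let $f_A=e^n$ on $J_n$ for $n\in A$, and $f_A=f_0$ elsewhere. This function is non-decreasing. By \eqref{eq:rough}, a.s., $M\ge f_A$ i.o.\ if and only if $M(e^{2n})\ge e^n$ for infinitely many $n\in A$.

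We apply Theorem \ref{th:wiener} to the barrier that equals $e^n$ at $e^{2n}$ for $n\in A$, and is infinite elsewhere. If $n$ is the largest element of $A$ not exceeding $m$, then $\rho_m=a_{m-n}$, where the numbers $a_d=\int_d^{d+1}\Phi(e^{-2x})dx$ are positive and summable.

Now partition $\Gamma_j$ into $d_j$ parts in two ways: into \emph{clusters}, its intersections with consecutive intervals of length $2^{j-1}/d_j$, and into \emph{progressions} of step $d_j^2$. If $A$ consists of one cluster for each $j$, Lemma \ref{lem:cap}(i) and (iii) give $\capa_\rho(I_j)\le C2^jj^{-3/2}$. So $M<f_A$ eventually. If $A$ consists of one progression for each $j$, Lemma \ref{lem:cap}(iv) gives $\capa_\rho(I_j)\ge c2^j/j$. So $M\ge f_A$ i.o.

Suppose that $\Psi$ exists, and give $n$ the weight $w_n=\int_{J_n}\Psi(t,e^n)dt$. The integral of the test is finite for $f_0$. Hence it is finite for $f_A$ if and only if some tail of $\sum_{n\in A}w_n$ is finite. But in each $\Gamma_j$, the heaviest cluster weighs at least as much as the lightest progression. Choosing these for every $j$ gives a contradiction.
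\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We use doubly exponential times and independent increments, as in \cite[Section 5]{CC}. The case of bounded $f$ is trivial. Otherwise let $t_i=\exp(2^i)$ and $r_i=f^*(t_i)\to\infty$, and consider only large $i$. The integral converges if and only if $\sum2^{-i}\ln r_i$ does.

Suppose it converges. By \eqref{eq:inv} and \eqref{eq:right}, $\IP(M(t_i)\le r_{i+1})\le C2^{-i}\ln r_{i+1}$. So a.s., for large $i$, we have $M>r_{i+1}\ge f$ on $[t_i,t_{i+1}]$.

Suppose it diverges, and let $b_i=r_i\wedge\sqrt{t_i}$. Then $\sum2^{-i}\ln b_i=\infty$, and summation by parts gives $\sum2^{-i}\ln(b_i/b_{i-1})=\infty$. A $\Bes^2$ started at $b_i$ reaches the level $t_i$ before $b_{i-1}$ with probability at least $\ln(b_i/b_{i-1})/\ln t_i$. By Doob's inequality, it reaches the level $t_i$ by time $t_i$ with probability at most $C/t_i$. So by Proposition \ref{prop:L},
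\[
\IP\big(L(b_i)-L(b_{i-1})>t_i\big)\ge2^{-i}\ln(b_i/b_{i-1})-C/t_i.
\]
These events are independent, hence a.s.\ infinitely many occur. For such $i$ we have $L(b_i-)=L(b_i)>t_i$, so $M(t_i)<b_i\le f^*(t_i)$. There is then $u_i\le t_i$ with $f(u_i)>M(t_i)\ge M(u_i)$. Since $M(t_i)\to\infty$ and $f$ is locally bounded, $u_i\to\infty$.
\end{proof}

\section{Proofs for Section \ref{sec:resY}}\label{sec:records}

\subsection{An exact formula}

We index the records by the level. For $r\ge1$ and $y\ge1/2$, let
\[
V(r)=\frac{r^2}{2(1+L(r))},\qquad\eta_y=\inf\{r\ge1:V(r)\ge y\},\qquad\sigma_y=\ln\eta_y.
\]
The process $V$ is right-continuous, starts from $1/2$ and has no upward jumps. So $V(\eta_y)=y$ when $\eta_y<\infty$. For $0<\alpha\le1$ and $y>0$, define
\[
H_\alpha(y)=\int_0^\infty\frac{z^{\alpha-1}e^{-z^2/(4y)}}{K_0(z)}\,dz.
\]
This is a finite, continuous and increasing function of $y$.

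\begin{lem}\label{lem:H}
Uniformly in $\alpha\in(0,1]$, we have $H_\alpha(1/2)=\ln(1/\alpha)+O(1)$, the difference $H_\alpha(y)-H_\alpha(1/2)$ is bounded for fixed $y\ge1/2$, and
\[
H_\alpha(y)-H_\alpha(1/2)\sim2(2y)^\alpha e^y\qquad\text{as }y\to\infty.
\]
\end{lem}

\begin{proof}
Recall that $K_0(z)=\ln(1/z)+O(1)$ as $z\to0$, and that $1/K_0(z)=\sqrt{2z/\pi}\,e^z(1+O(1/z))$ for $z\ge1$. With $z=e^{-v}$,
\[
H_\alpha(1/2)=\int_1^\infty e^{-\alpha v}\big(v^{-1}+O(v^{-2})\big)dv+O(1)=\ln(1/\alpha)+O(1).
\]
In $H_\alpha(y)-H_\alpha(1/2)$, the range $z\le1$ contributes $O(1)$, since $0\le e^{-z^2/(4y)}-e^{-z^2/2}\le z^2/2$. So does the term $e^{-z^2/2}$ on $z\ge1$. What remains is
\[
e^y\sqrt{2/\pi}\int_1^\infty z^{\alpha-1/2}\big(1+O(1/z)\big)e^{-(z-2y)^2/(4y)}dz.
\]
This is bounded for fixed $y$. As $y\to\infty$, it is equivalent to
\[
e^y\sqrt{2/\pi}\,(2y)^{\alpha-1/2}\sqrt{4\pi y}=2(2y)^\alpha e^y,
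\]
uniformly in $\alpha$.
\end{proof}

\begin{prop}\label{prop:sigma}
The process $(\sigma_y)_{y\ge1/2}$ is a.s.\ finite, starts from $0$ and has independent increments. For $1/2\le y\le y'$ and $0<\alpha\le1$,
\begin{equation}\label{eq:sigma}
\E\,e^{-\alpha(\sigma_{y'}-\sigma_y)}=\frac{H_\alpha(y)}{H_\alpha(y')}.
\end{equation}
\end{prop}

\begin{proof}
We mix exponential martingales, as in \cite{Had,Nov}. Let $({\cal G}_r)$ be the usual augmentation of the filtration of $L$. By Proposition \ref{prop:L}, for each $z>0$ the process $e^{-z^2(1+L(r))/2}/K_0(rz)$ is a martingale in $r\ge1$. Integrate it against $z^{\alpha-1}dz$ and change the variable to $rz$. This shows that $r^{-\alpha}H_\alpha(V(r))$ is a right-continuous martingale. Stopped at $\eta_y$, it is bounded by $H_\alpha(y)$, and it tends to $0$ on $\{\eta_y=\infty\}$. Hence
\[
\E\big[e^{-\alpha\sigma_y};\sigma_y<\infty\big]=H_\alpha(1/2)/H_\alpha(y).
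\]
Letting $\alpha\to0$ and using Lemma \ref{lem:H}, we get $\sigma_y<\infty$ a.s. Optional stopping between $\eta_y$ and $\eta_{y'}$ then gives \eqref{eq:sigma} conditionally on ${\cal G}_{\eta_y}$. The right side is deterministic for every $\alpha\in(0,1]$, so the increment is independent of ${\cal G}_{\eta_y}$.
\end{proof}

To return to real time, let $\tau_y=L(\eta_y)$, so that $1+\tau_y=\eta_y^2/(2y)$. By \eqref{eq:inv}, $M(\tau_y)=\eta_y$. For $t\le\tau_y$ and $r=M(t)$, we have $r\le\eta_y$ and $L(r-)\le t$, so
\[
\frac{M(t)^2}{2(1+t)}\le\frac{r^2}{2(1+L(r-))}\le y.
\]
Thus $Y(\tau_y)=y$. With $x(y,T)=\frac12\ln(2y(1+T))$, we conclude that
\begin{equation}\label{eq:Ysigma}
\{Y(T)<y\}\subset\{\sigma_y>x(y,T)\}\subset\{Y(T)\le y\}.
\end{equation}

\subsection{Tail estimates for $\sigma$}

\begin{lem}\label{lem:sigma}
Let $Q(y,T)=2e^y/(2e^y+\ln_2T)$. As $y\to\infty$ and $T\to\infty$,
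\[
\IP\big(\sigma_y>x(y,T)\big)\sim Q(y,T),\qquad
\IP\big(\sigma_y-\sigma_{y-1}>x(y,T)\big)\sim(1-e^{-1})Q(y,T).
\]
\end{lem}

\begin{proof}
Write $x=x(y,T)$. Since $\ln x=\ln_2T+O(\ln y)$, we have $Q(y,T)\sim2e^y/(2e^y+\ln x)$. Let $\alpha$ be either $(\ln x)/x$ or $1/(x\ln^2x)$. In both cases $\ln(1/\alpha)\sim\ln x$, so by \eqref{eq:sigma} and Lemma \ref{lem:H},
\[
1-\E e^{-\alpha\sigma_y}\sim\frac{2(2y)^\alpha e^y}{2(2y)^\alpha e^y+\ln x}\sim Q(y,T).
\]
For the last step, note that $(2y)^\alpha\to1$ when $y\le x$, and that both sides tend to $1$ when $y>x$. In the same way,
\[
1-\E e^{-\alpha(\sigma_y-\sigma_{y-1})}=\frac{H_\alpha(y)-H_\alpha(y-1)}{H_\alpha(y)}\sim(1-e^{-1})Q(y,T).
\]
Now any random variable $Z\ge0$ satisfies
\[
1-\E e^{-\alpha Z}-\alpha x\le\IP(Z>x)\le\frac{1-\E e^{-\alpha Z}}{1-e^{-\alpha x}}.
\]
Use the first value of $\alpha$ on the right and the second on the left. In the latter case $\alpha x=(\ln x)^{-2}=o(Q(y,T))$, and the lemma follows.
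\end{proof}

\subsection{Proof of Theorems \ref{th:law} and \ref{th:classes}}

\begin{proof}[Proof of Theorem \ref{th:law}]
By \eqref{eq:Ysigma}, $\IP(Y(T)\le y)$ lies between $\IP(\sigma_y>x(y,T))$ and the same probability with $y+1/y$ in place of $y$. By Lemma \ref{lem:sigma}, both are equivalent to $Q(y,T)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Yup}]
We may assume $h\ge0$. If the integral converges, Corollary \ref{cor:test}(b) gives $M(t)^2<2th(t)$ eventually. As $h$ increases to infinity, $Y(t)<h(t)$ eventually. If it diverges, the same corollary gives $M(t)^2\ge2t(h(t)+1)$ i.o. At such a large time, $h(t)\le t$ by \eqref{eq:rough}, and therefore $M(t)^2\ge2(1+t)h(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Ylow}]
For large integers $i$ let $T_i=\sup\{t:h(t)\le i\}$, which is finite and tends to infinity. For large $t$ we have $e^{h(t)}\asymp\sum_{i}e^i{\bf1}\{h(t)>i\}$. So the integral converges if and only if
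\[
\sum_ie^i/\ln_2T_i<\infty.
\]
Suppose it converges. By Theorem \ref{th:law} and the Borel--Cantelli lemma, a.s.\ $Y(T_i)>i+1$ for large $i$. If $t$ is large and $i<h(t)\le i+1$, then $t\ge T_i$, so $Y(t)>h(t)$.

Suppose it diverges. The events $\{\sigma_i-\sigma_{i-1}>x(i,T_i+1)\}$ are independent by Proposition \ref{prop:sigma}. By Lemma \ref{lem:sigma}, for large $i$ their probabilities are at least $c\min(1,e^i/\ln_2T_i)$. So a.s.\ infinitely many occur. On each of them, \eqref{eq:Ysigma} gives $Y(T_i+1)\le i<h(T_i+1)$.
\end{proof}

\section{Proof of Theorem \ref{th:walk}}\label{sec:walk}

We first check that the Wiener test is insensitive to small displacements of the barrier.

\begin{lem}\label{lem:stable}
Let $f:\R_+\to[0,\infty]$. If a.s.\ $M(t)\ge f(t)$ i.o., then a.s.\ $M(t)\ge f(t)+t^{1/8}$ i.o.
\end{lem}

\begin{proof}
Let $\tilde g,\tilde\rho$ correspond to $f(t)+t^{1/8}$ in \eqref{eq:rho}. We know that $\rho$ is thick, and must show that $\tilde\rho$ is.

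Suppose that $g(r)>r^4$ for arbitrarily large $r$. Then $f(t)\le t^{1/4}$ for arbitrarily large $t$, so $\tilde g(r)\ge r^4/16$ for arbitrarily large $r$. Hence $\limsup\tilde\rho_n/n>0$, and $\tilde\rho$ is thick.

Otherwise, for large $r$ we have $g(r)\le\tilde g(r')$, where $r'=r+\sqrt r$. Since $s\Phi'(s)$ is bounded,
\[
\Phi\big(g(r)/r^2\big)\le\Phi\big(\tilde g(r')/r'^2\big)+Cr^{-1/2}.
\]
Thus $\rho_n\le C(\tilde\rho_n+\tilde\rho_{n+1}+e^{-n/2})$ for large $n$, and Lemma \ref{lem:cap}(ii) applies.
\end{proof}

We use the following theorem of Collin and Popov \cite[Theorem 4]{CoP}. There are constants $\kappa>0$ and $r_*\in(0,1)$ with this property. Let $\widehat W$ be the planar Brownian motion with covariance $\frac12{\rm Id}$, conditioned to avoid the disk of radius $r_*$ about the origin. For any $\eps>0$ and any starting points (other than $0$ for $\widehat S$, and outside the closed disk for $\widehat W$), the two processes can be coupled so that the event
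\[
\Omega_\eps=\Big\{\big||\widehat S_t|-|\widehat W_t|\big|\le(\ln t)^\kappa\text{ eventually}\Big\}
\]
has probability at least $1-\eps$. Here $\widehat S$ is interpolated linearly.

Start $\widehat W$ at a radius in $(r_*,1)$, and let $2\zeta$ be the time of its last visit to the unit circle. By scaling and Proposition \ref{prop:L}(i), $R(t)=|\widehat W_{2\zeta+2t}|$ has law $\IP$. By Theorem \ref{th:lower}, $R(t)\ge\exp\sqrt{\ln t}$ eventually. So on $\Omega_\eps$,
\[
\big||\widehat S_t|-|\widehat W_t|\big|\le|\widehat W_t|^{1/10}\qquad\text{eventually.}
\]
The maps $x\mapsto x\pm x^{1/10}$ are increasing on $[1,\infty)$, so we may take future minima. On $\Omega_\eps$, for large $n$,
\begin{equation}\label{eq:couple}
\big|\sM_n-M(n/2-\zeta)\big|\le1+M(n/2-\zeta)^{1/10}.
\end{equation}
Moreover, the drift in \eqref{eq:sde} is eventually bounded. So a.s., for every $A>0$,
\[
0\le M(t)-M(t-A)\le\sup_{t-A\le s\le t}|R(t)-R(s)|=O(\ln t).
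\]
Together with \eqref{eq:rough} and \eqref{eq:couple}, this shows that a.s.\ on $\Omega_\eps$,
\begin{equation}\label{eq:close}
\big|\sM_{\lfloor2t\rfloor}-M(t)\big|\le t^{1/8}\qquad\text{eventually.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:walk}]
In each part we argue on $\Omega_\eps$ and then let $\eps\to0$.

(i) By Theorem \ref{th:wiener} and Lemma \ref{lem:stable}, the three barriers $(f(t)-t^{1/8})^+$, $f(t)$ and $f(t)+t^{1/8}$ are reached i.o.\ by $M$ with the same probability, $0$ or $1$. Now use \eqref{eq:close}.

(ii) By \eqref{eq:couple}, $\frac12M(n/4)\le\sM_n\le2M(n/2)$ for large $n$. The test of Theorem \ref{th:lower} is unchanged when the barrier or the time is multiplied by a constant, and the claim follows.

(iii) By \eqref{eq:close} and \eqref{eq:rough},
\[
\frac{\sM_{\lfloor2t\rfloor}^2}{\lfloor2t\rfloor}-\frac{M(t)^2}{2(1+t)}\longrightarrow0.
\]
Since $Y(T)\to\infty$, this gives $\sY_{\lfloor2T\rfloor}-Y(T)\to0$. Finally, $\ln_3(2T)-\ln_3T\to0$, and the tests \eqref{eq:Yup} and \eqref{eq:Ylow} are unchanged when $h(t)$ is replaced by $h(\lfloor2t\rfloor)\pm1$.
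\end{proof}

\end{document}
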